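\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Homology $d$-spheres with at most $4d-2$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an $n$-vertex combinatorial triangulation of a $\ZZ_2$-homology
$d$-sphere, $d\geq4$. We show that if $n\leq 4d-2$ then $M$ is simply
connected. If, further, $M$ is an integral homology sphere then it is a
combinatorial sphere. The range $n\leq d+8$ is due to Bagchi and Datta, and
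the range $n\leq 3d$ to Pave\v{s}i\'c. For $d\neq7$ we also enlarge the range
in which every $\ZZ_2$-homology sphere is a combinatorial sphere. In
particular, an exotic $4$-sphere would need at least $15$ vertices.

The main step is that a connected combinatorial $d$-manifold on at most
$4d-2$ vertices has a virtually free fundamental group. In every dimension
$d\geq4$ this fails for $4d+3$ vertices.
\end{abstract}

\section{Introduction and results}

We use the terminology of \cite{bd}. Complexes are finite, apart from the
covering spaces and joins of groups which occur in the proofs. We write $V(K)$
for the set of vertices of a simplicial complex $K$, and $K[U]$ for the
subcomplex induced on $U\subseteq V(K)$. A {\em combinatorial $d$-sphere} is a
complex whose carrier is pl homeomorphic to the boundary of a $(d+1)$-simplex.
A {\em combinatorial $d$-manifold} is a complex all of whose vertex links are
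combinatorial $(d-1)$-spheres. A closed $d$-manifold is an {\em integral}
(respectively $\ZZ_2$-) {\em homology sphere} if it has the homology of $S^d$
with coefficients in $\ZZ$ (respectively $\ZZ_2$). A group is {\em virtually
free} if it has a free subgroup of finite index. This includes the finite
groups.

Bagchi and Datta \cite{bd} proved that an $n$-vertex combinatorial
triangulation of a $\ZZ_2$-homology $d$-sphere is a combinatorial sphere if it
contains an induced $m$-vertex combinatorial $d$-ball with $n\leq m+7$, and
hence whenever $n\leq d+8$. Our starting point is a result on arbitrary
manifolds\,:

\begin{theo}\label{t1}
Let $M$ be a connected $n$-vertex combinatorial $d$-manifold, $d\geq4$, with
fundamental group $G$.
\begin{enumerate}
\item[$(a)$] Suppose $M$ has a simply connected induced subcomplex on $m$
vertices, where $n\leq m+3d-3$. Then $G$ is virtually free, and its subgroups
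of prime power order are cyclic.
\item[$(b)$] Suppose $n\leq4d-2$. Then the conclusion of $(a)$ holds, and no
subgroup of $G$ of odd prime order is central in its normalizer.
\end{enumerate}
\end{theo}

This leads to our main result\,:

\begin{theo}\label{t2}
Let $M$ be an $n$-vertex combinatorial triangulation of a $\ZZ_2$-homology
$d$-sphere, where $d\geq4$ and $n\leq4d-2$. Then $M$ is simply connected. If
$|M|$ is an integral homology sphere then $M$ is a combinatorial sphere.
\end{theo}

For $d\geq5$, a simply connected $\ZZ_2$-homology sphere may have odd torsion
in its homology. We exclude this in a smaller range. Put
$$
N(4)=N(5)=14,\qquad N(6)=15,\qquad N(d)=\lfloor 3d/2\rfloor+5\ \text{ for }
d\geq7.
$$

\begin{theo}\label{t3}
For $d\geq4$, every combinatorial triangulation of a $\ZZ_2$-homology
$d$-sphere on at most $N(d)$ vertices is a combinatorial sphere.
\end{theo}

For integral homology spheres, the constant $7$ in the theorem of Bagchi and
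Datta can be replaced by $3d-3$\,:

\begin{cor}\label{t4}
Let $M$ be an $n$-vertex combinatorial triangulation of an integral homology
$d$-sphere, $d\geq5$. Each of the following conditions implies that $M$ is a
combinatorial sphere.
\begin{enumerate}
\item[$(a)$] $M$ contains an induced $m$-vertex combinatorial $d$-ball with
$n\leq m+3d-3$.
\item[$(b)$] $n=4d-1$, and $M$ admits a bistellar move other than the starring
of a new vertex in a facet.
\end{enumerate}
\end{cor}

\begin{remark}
The closest earlier result is due to Pave\v{s}i\'c \cite{pa}: a combinatorial
$d$-manifold ($d\geq3$) on at most $3d$ vertices has a free fundamental group.
So a $\ZZ_2$-homology sphere of that size is simply connected. By a computer
classification, Govc, Marzantowicz, Michalak and Pave\v{s}i\'c \cite{gmmp}
showed that integral homology $d$-spheres on at most $d+9$ vertices are simply
connected. We have $4d-2>\max\{3d,d+9\}$ for every $d\geq4$. For $d=4$, simple
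connectivity is not known to determine the pl type, and the best earlier
bound known to us for the pl conclusion is the bound $n\leq12$ of \cite{bd}.
\end{remark}

\begin{remark}
K\"uhnel and Lassmann \cite{kl} constructed combinatorial triangulations of
$S^k$-bundles over the $(d-k)$-torus on $2^{d-k}(k+3)-1$ vertices. For
$k=d-2\geq2$ these have $4d+3$ vertices and fundamental group $\ZZ^2$. So the
least number of vertices of a combinatorial $d$-manifold whose fundamental
group is not virtually free lies between $4d-1$ and $4d+3$. We do not know
whether the coefficient $4$ is also optimal in Theorem \ref{t2}.
\end{remark}

\begin{remark}
The conclusion of Theorem \ref{t3} was known for $n\leq d+8$ by \cite{bd}, and
it follows for $n\leq\lfloor3d/2\rfloor+4$ from the bounds of Brehm and
K\"uhnel \cite{bk}. The number $N(d)$ exceeds both bounds for all $d\geq4$
except $d=7$, where Theorem \ref{t3} gives nothing new. For $d=3$ the bound
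$d+8$ is sharp \cite{bd}, and we add nothing in that dimension.

The preprint version of \cite{pa} states that $\ZZ_p$-homology spheres on at
most $3d$ vertices are spheres. The argument given there proves simple
connectivity, but does not treat torsion in the higher homology groups. The
abstract of the published version makes no claim about $\ZZ_p$-homology
spheres.
\end{remark}

\begin{remark}
Pave\v{s}i\'c removes two disjoint simplices and studies what is left. We
remove three, and let them move. The classes $v_{ij}$ which control this
motion are copies of the canonical class of Costa and Farber \cite{cf} from
the theory of topological complexity, and Lemma \ref{l3.3} is in the spirit of
\cite{fm}. Cup products were already used to bound numbers of vertices by
Arnoux and Marin \cite{am}. The averaging of Betti numbers over induced
subcomplexes, which we use for $d\leq6$, follows an idea of \cite{bd2, mu}.
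\end{remark}

\section{Preliminaries and Definitions.}

Let $M$ be a connected combinatorial $d$-manifold. Its dual cell complex $M^*$
has one cell of dimension $d+1-\#(\alpha)$ for each non-empty face $\alpha$.
The faces of this cell correspond to the faces of $M$ containing $\alpha$.

For $A\subseteq V(M)$, put $\beta_j(A)=\dim\wt H_j(M[A];\ZZ_2)$. Let
$V(M)=A\sqcup B$ with $A$, $B$ non-empty. Then $|M|$ is the union of regular
neighbourhoods of $|M[A]|$ and $|M[B]|$, which meet in their common boundary
(see \cite{rs}). If $M$ is orientable then duality identifies the map
$H^j(M,M[A])\to H^j(M)$ with $H_{d-j}(M[B])\to H_{d-j}(M)$, for any constant
coefficients. If $|M|$ is a $\ZZ_2$-homology sphere then it is orientable,
$H_j(M;\ZZ)$ is finite of odd order for $0<j<d$, and
$\beta_j(A)=\beta_{d-1-j}(B)$.

If the vertices of a complex $L$ lie in an $m$-set, and $L^\vee$ is its
Alexander dual with respect to that set, then (see \cite{hh})
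\begin{equation}\label{alex}
\wt H_j(L;\ZZ)\cong\wt H^{m-j-3}(L^\vee;\ZZ).
\end{equation}

\begin{prop}\label{conn}
Let $M$ be a connected combinatorial $d$-manifold and $W\subset V=V(M)$. If
$W$ is a face then the pair $(M,M[V\setminus W])$ is $(d-1)$-connected. If
$1\leq k\leq d-1$ and $\#(W)\leq d+1-k$ then this pair is $k$-connected.
\end{prop}

\begin{proof}
The space $|M|\setminus|M[W]|$ deformation retracts onto $|M[V\setminus W]|$.
If $W$ is a face then its regular neighbourhood is a $d$-ball, and both
assertions follow. Otherwise, each face of $M[W]$ has at most $d-k$ vertices,
so its dual cell has dimension at least $k+1$. The remaining dual cells form a
subcomplex of $M^*$ which is also a deformation retract of
$|M|\setminus|M[W]|$.
\end{proof}

The next inequality is essentially that of Migliore and Nagel \cite{mn},
combined with the Lefschetz theorem of Papadakis and Petrotou \cite{pp} (see
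\cite[Theorem 1.2]{kx}). We derive the form we need.

\begin{prop}\label{betti}
Let $M$ be a combinatorial triangulation of a $\ZZ_2$-homology $d$-sphere on
$n\geq d+3$ vertices. Put $b_j(k)=\binom{k-1}{j+1}\binom{n-d+j-1}{k}$ for
$0\leq j\leq(d-1)/2$, and $b_j(k)=0$ for larger $j$. Then, for
$0\leq j\leq d-1$ and $0<k<n$,
$$
\sum_{\#(A)=k}\beta_j(A)\leq b_j(k)+b_{d-1-j}(n-k).
$$
\end{prop}

\begin{proof}
By \cite{pp, kx}, over a suitable field $\FF$ of characteristic $2$, the face
ring of $M$ has an Artinian reduction $R$ with a linear form $\ell$ such that
$\ell^{d+1-2s}\colon R_s\to R_{d+1-s}$ is bijective for $s\leq(d+1)/2$. So
$Q=R/\ell R$ vanishes in degrees above $(d+1)/2$. The ring $R$ is Gorenstein
of socle degree $d+1$, and is a quotient of a polynomial ring $S$ in $c=n-d-1$
variables. By Hochster's formula, the sum to be estimated is
$\dim\Tor_i^S(R,\FF)_k$, where $i=k-j-1$. With $S'=S/(\ell)$, the Koszul
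complex gives an exact sequence
$$
\Tor^{S'}_{i-1}(0:_R\ell,\FF)_{k-1}\to\Tor^S_i(R,\FF)_k\to
\Tor^{S'}_i(Q,\FF)_k.
$$
Since $0:_R\ell\cong\Hom_\FF(Q,\FF)(-d-1)$, the first term is dual to
$\Tor^{S'}_{c-i}(Q,\FF)_{n-k}$. Here $c-i=(n-k)-(d-1-j)-1$. It therefore
suffices to show that $\dim\Tor^{S'}_{k-j-1}(Q,\FF)_k\leq b_j(k)$.

For $j>(d-1)/2$ this holds because $Q_{j+1}=0$. For other $j$, the dimension
does not decrease when the ideal of $Q$ is replaced by the lexicographic ideal
with the same Hilbert function \cite{par}. By the Eliahou--Kervaire formula
(see \cite{hh}), it then equals $\sum_u\binom{\max(u)-1}{k-j-2}$. Here $u$
runs over the minimal generators of degree $j+2$, and $\max(u)$ is the largest
index of a variable in $u$. The same sum over all monomials of degree $j+2$ is
$\sum_{r=1}^{c-1}\binom{r+j}{j+1}\binom{r-1}{k-j-2}=b_j(k)$.
\end{proof}

We shall use cohomology with local coefficients (see \cite{br}). Let $Y$ be a
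finite connected cell complex with fundamental group $\Gamma$. Its cohomology
commutes with direct sums of $\Gamma$-modules, $H^*(Y;\ZZ\Gamma)=H^*_c(\wt
Y;\ZZ)$, and $H^2(\Gamma;A)\to H^2(Y;A)$ is injective for each module $A$.

For a $\Gamma$-set $X$, we say that a class in $H^k(Y;A)$ {\em lifts to $X$}
if it is in the image of the map $H^k(Y;A\otimes\ZZ X)\to H^k(Y;A)$ induced by
the augmentation $\ZZ X\to\ZZ$. For non-empty $X$, let $I_X$ be the kernel of
the augmentation. Let $v_X\in H^1(\Gamma;I_X)=H^1(Y;I_X)$ be the image of $1$
under the connecting map of $0\to I_X\to\ZZ X\to\ZZ\to0$. This class is
natural in $X$. Up to sign, multiplication by $v_X$ is the connecting map of
the same sequence tensored with $A$. We note three facts.

\begin{enumerate}
\item[(C1)] A class is annihilated by $v_X$ if and only if it lifts to $X$.
\item[(C2)] If a finite group $H$ acts freely on $X$ then multiplication by
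$v_X$ is an isomorphism $\widehat H^k(H;A)\to\widehat H^{k+1}(H;A\otimes I_X)$
of Tate cohomology groups. So, for free $H$-sets $X$ and $X'$, the group
$H^2(H;I_X\otimes I_{X'})$ is cyclic of order $\#(H)$, generated by
$v_Xv_{X'}$.
\item[(C3)] Let $K$ be a finite connected complex with finite fundamental
group $P$, and let $X$ be a free $P$-set on which $\Gamma$ acts trivially. If
a class in $H^k(Y\times K;A)$ lifts to $X$ then its restriction to
$Y\times\pt$ lies in $\nu H^k(Y;A)$, where $\nu=\sum_{g\in P}g$.
\end{enumerate}
To see (C3), observe that the lift restricts to a $P$-invariant element of
$H^k(Y;A)\otimes\ZZ X$, and that all such elements are in the image of $\nu$.

Finally, we quote the following theorems.

\begin{prop}[{\cite[Theorem 1]{bd}}]\label{seven}
Every $\ZZ_2$-acyclic complex with at most seven vertices is collapsible.
\end{prop}

\begin{prop}[\cite{st, du}]\label{groups}
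Let $G$ be a finitely presented group.
\begin{enumerate}
\item[$(a)$] If $H^2(G;A)=0$ for all $G$-modules $A$ then $G$ is free.
\item[$(b)$] $G$ is the fundamental group of a finite graph of groups with
finite edge groups, in which each vertex group is finitely presented and is
finite or one-ended. The group $G$ is virtually free if and only if all these
vertex groups are finite.
\end{enumerate}
\end{prop}

\begin{prop}[\cite{sm, ga, lp}]\label{pl}
$(a)$ For $d\geq5$, a simply connected pl integral homology $d$-sphere is a pl
sphere. $(b)$ The only surgery on a knot in $S^3$ which yields $S^1\times S^2$
is the $0$-surgery on the unknot. $(c)$ Every pl self-homeomorphism of
$S^1\times S^2$ extends to one of $S^1\times B^3$.
\end{prop}

\section{Fundamental groups of small manifolds.}

This section contains the proof of Theorem \ref{t1}. Throughout, $M$ and $G$
are as in that theorem, and $G$ acts on the left on the universal cover $\wt
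M$. We treat two settings together.

\smallskip
\noindent{\sf Setting (a)\,:} $B$ is a simply connected induced subcomplex on
$m$ vertices and $n\leq m+3d-3$. Put $T=\pt\times M^*\times M^*$ and
$\Gamma=1\times G\times G$.

\smallskip
\noindent{\sf Setting (b)\,:} $n\leq4d-2$. Put $T=M^*\times M^*\times M^*$ and
$\Gamma=G\times G\times G$.

\smallskip
We write a cell of the universal cover $\wt T$ as a triple
$\tau=(a_1,a_2,a_3)$ of simplices of $\wt M$, except that in Setting (a) the
entry $a_1$ is a fixed lift of $B$. Call $\tau$ {\em disjoint} if the images
of $a_1$, $a_2$, $a_3$ in $M$ are pairwise disjoint. For a disjoint $q$-cell,
these images cover $m+2(d+1)-q$ vertices in Setting (a) and $3(d+1)-q$
vertices in Setting (b). So, in both settings,
\begin{equation}\label{count}
\text{a disjoint $q$-cell misses at most $d-5+q$ vertices of $M$.}
\end{equation}

Let $J=G*G*G$ be the join of three copies of the discrete set $G$. The group
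$G$ acts freely on $J$ by left multiplication. An element
$(g_1,g_2,g_3)\in\Gamma$ acts by $x\mapsto xg_i^{-1}$ on the $i$-th copy. The
two actions commute. Writing $I$ for the augmentation ideal of $\ZZ G$, we
have $H_2(J)=I\otimes I\otimes I$, and the other reduced homology groups of
$J$ vanish.

For a disjoint cell $\tau$, let $E_\tau$ be the subcomplex of $\wt M$ induced
on the vertices of all the translates $xa_i$, where $x\in G$ and $i=1,2,3$.
The image of $a_i$ in $M$ is induced and simply connected. Hence distinct
translates of $a_i$ are disjoint and are not joined by an edge. So we get a
simplicial $G$-map
$$
\varphi_\tau\colon E_\tau\to J
$$
by sending the vertices of $xa_i$ to the vertex $x$ in the $i$-th copy of $G$.
It is proper, since $E_\tau/G$ is finite and $G$ acts freely on $J$. Also,
$\varphi_{\gamma\tau}=\gamma\circ\varphi_\tau$ for $\gamma\in\Gamma$.

Now let $\tau$ be a disjoint $3$-cell. By (\ref{count}) and Proposition
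\ref{conn}, the pair $(M,E_\tau/G)$ is $3$-connected. (Here we use $d\geq4$.)
So $E_\tau$ is simply connected, $H_2(E_\tau)=H_2(\wt M)$ and
$H^2_c(E_\tau)=H^2_c(\wt M)$. Thus $\varphi_\tau$ induces $G$-maps
$$
f_\tau\colon H_2(\wt M)\to H_2(J),\qquad
f'_\tau\colon\{\text{triangles of }J\}\to H^2_c(\wt M).
$$
Here $f'_\tau(t)$ is the class of the pull-back of the cocycle which is $1$ on
$t$ and $0$ on all other triangles. Put $F(\tau)=(f_\tau,f'_\tau)$, and let
$\Phi$ be the set of all pairs so obtained. The action of $\Gamma$ on $J$
makes $\Phi$ a $\Gamma$-set, and $F(\gamma\tau)=\gamma F(\tau)$.

For $i<j$, let $G_{ij}$ be the set $G$ with the $\Gamma$-action $x\mapsto
g_ixg_j^{-1}$. Write $I_{ij}=I_{G_{ij}}$ and $v_{ij}=v_{G_{ij}}$, and put
$$
\Omega=v_{12}v_{13}v_{23}\in H^3(T;I_{12}\otimes I_{13}\otimes I_{23}).
$$
We first show that $\Omega$ lifts to $\Phi$. For the groups which we want to
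exclude, this forces some stabilizer in $\Phi$ to be larger than Lemma
\ref{l3.2} permits.

\begin{lemma}\label{l3.1}
The class $\Omega$ lifts to $\Phi$.
\end{lemma}

\begin{proof}
The cells for which the images of $a_i$ and $a_j$ meet form a subcomplex
$N_{ij}$ of $T$. For such a cell the two images meet in a simplex. So there is
exactly one $x\in G$ for which $a_i$ meets $xa_j$. This $x$ does not change on
passing to a face of the cell, and it defines a locally constant $\Gamma$-map
from the preimage of $N_{ij}$ in $\wt T$ to $G_{ij}$. Hence $v_{ij}$ vanishes
on $N_{ij}$. Therefore $\Omega$ comes from the cohomology of the pair
$(T,N_{12}\cup N_{13}\cup N_{23})$. In other words, it is represented by an
equivariant cellular $3$-cocycle $\omega$ on $\wt T$ which is supported on the
disjoint cells.

Put $\widehat\omega(\tau)=\omega(\tau)\otimes F(\tau)$ for disjoint $3$-cells
$\tau$, and $\widehat\omega(\tau)=0$ for the other $3$-cells. This cochain is
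equivariant, and the augmentation takes it to $\omega$. It remains to show
that it is a cocycle.

Let $\rho$ be a $4$-cell having a disjoint $3$-cell $\tau$ as a face. Then
$\rho$ arises by deleting one vertex from an entry of $\tau$. So $\rho$ is
disjoint, $E_\rho\subseteq E_\tau$, and $\varphi_\tau$ extends $\varphi_\rho$.
By (\ref{count}) and Proposition \ref{conn}, the pair $(M,E_\rho/G)$ is
$2$-connected. Hence $H_2(E_\rho)\to H_2(\wt M)$ is surjective and
$H^2_c(\wt M)\to H^2_c(E_\rho)$ is injective. It follows that $\varphi_\rho$
determines both $f_\tau$ and $f'_\tau$. Thus $F$ takes the same value $F_0$ on
all disjoint $3$-dimensional faces of $\rho$, and
$\delta\widehat\omega(\rho)=\delta\omega(\rho)\otimes F_0=0$. On the remaining
$4$-cells, $\delta\widehat\omega$ vanishes trivially.
\end{proof}

For $g,h\in G$, let $(I\otimes I)^{(g,h)}$ consist of the elements of
$I\otimes I$ fixed under right multiplication by $(g,h)$. It is a submodule
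for the diagonal left action of $G$.

\begin{lemma}\label{l3.2}
$(a)$ If $G$ is not free then $1\times G\times G$ acts on $\Phi$ with finite
stabilizers.

$(b)$ Suppose a point of $\Phi$ is fixed by an element of $\Gamma$ whose
coordinates are $1$, $g$, $h$ in some order. Then, for every finite subgroup
$H$ of $G$, the map
$$
H^2(H;(I\otimes I)^{(g,h)})\to H^2(H;I\otimes I)
$$
is surjective.
\end{lemma}

\begin{proof}
Fix a disjoint $3$-cell $\tau$, and drop it from the notation.

$(a)$ Suppose $f'=0$. Let $z$ be an equivariant $2$-cochain on $J$ with values
in a $G$-module $A$. The image of $\varphi$ contains only finitely many
$G$-orbits of triangles. The class of $\varphi^*z$ is the sum, over
representatives $t$ of these orbits, of the images of $f'(t)\in H^2(E/G;\ZZ
G)$ under the maps $\ZZ G\to A$, $1\mapsto z(t)$. So the map $H^2(J/G;A)\to
H^2(E/G;A)$ is zero. The injection $H^2(G;A)\to H^2(E/G;A)$ factors through
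it. Hence $G$ is free by Proposition \ref{groups} $(a)$, a contradiction.

So the support of $f'$ is a finite non-empty union of $G$-orbits of triangles.
The stabilizer of $(f,f')$ permutes these orbits. Since $1\times G\times G$
acts freely on the set of all $G$-orbits of triangles, $(a)$ follows.

$(b)$ The map $\varphi$ sends the exact sequence
$$
0\to Z_2(E)\to C_2(E)\to C_1(E)\to C_0(E)\to\ZZ\to0
$$
to the corresponding sequence for $J$. All the chain groups are free $\ZZ
H$-modules. So $Z_2(E)\to Z_2(J)=I^{\otimes3}$ induces an isomorphism on Tate
cohomology. This map factors through $f$. If $\gamma\in\Gamma$ fixes $(f,f')$
then it fixes the image of $f$ pointwise. Therefore
$H^3(H;(I^{\otimes3})^\gamma)\to H^3(H;I^{\otimes3})$ is surjective. For
$\gamma$ as in the statement we have $(I^{\otimes3})^\gamma=I\otimes(I\otimes
I)^{(g,h)}$, up to the order of the factors. Now apply (C2).
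\end{proof}

If $H$ is a finitely presented subgroup of $G$, we may choose a finite
$2$-complex $K$ with fundamental group $H$ and a map $K\to M$ inducing the
inclusion. This gives a map $\pt\times K\times K\to T$, and in Setting (b)
also a map $K^3\to T$. We use the same symbols for classes on $T$ and for
their pull-backs. The pull-back of $\Omega$ still lifts to $\Phi$.

\begin{lemma}\label{l3.3}
$G$ has no finitely presented one-ended subgroup.
\end{lemma}

\begin{proof}
Suppose $H$ is such a subgroup, so that $G$ is not free. We work on $\pt\times
K\times K$, and write $H_{(2)}\times H_{(3)}$ for its fundamental group. In
this proof all modules are tensored with $\QQ$. Since $H$ has one end,
$H^q(K;\QQ H)=H^q_c(\wt K;\QQ)=0$ for $q\neq2$. By the K\"unneth formula,
$H^3(K\times K;A)=0$ for every free, and hence for every projective,
$\QQ[H\times H]$-module $A$. By Lemma \ref{l3.2} $(a)$, the module $\QQ\Phi$
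is projective, and then so is its tensor product with any module. So Lemma
\ref{l3.1} gives $\Omega=0$.

We now show that $\Omega\neq0$. Suppose a module $A$ is free over $\QQ
H_{(3)}$. The spectral sequence of the projection $K\times K\to K$ gives
$$
H^0(K\times K;A)=H^1(K\times K;A)=0,\qquad H^2(K\times K;A)=H^2(K;A)^{H_{(2)}}.
$$
The same holds with the two factors interchanged. The module $\QQ G_{13}$ is
free over $\QQ H_{(3)}$, so $v_{13}\neq0$ by (C1). The module
$I_{13}\otimes\QQ G_{12}$ is free over $\QQ H_{(2)}$, so $v_{12}v_{13}\neq0$
by (C1). Finally, $\QQ G_{23}$ is free over $\QQ H_{(3)}$, and $H_{(3)}$ acts
trivially on $I_{12}$. Hence
$$
H^2(K\times K;I_{12}\otimes I_{13}\otimes\QQ G_{23})=(I_{12}\otimes
D)^{H_{(2)}},\quad\text{where } D=H^2(K;I_{13}\otimes\QQ G_{23}).
$$
This group is zero, because $I_{12}\otimes D$ is contained in the free $\QQ
H_{(2)}$-module $\QQ G_{12}\otimes D$ and $H$ is infinite. By (C1) again,
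$\Omega\neq0$, a contradiction.
\end{proof}

In the next two lemmas, $P$ is a subgroup of $G$ of prime order $p$, and $K$
is a circle with a $2$-cell attached by a map of degree $p$. Up to homotopy,
$\wt K$ is a wedge of $2$-spheres. So $H^3(\wt K\times\wt K)$ vanishes for all
constant coefficients. Consequently,
\begin{equation}\label{free}
\text{a class in $H^3(K\times K;A)$ which lifts to a free $(P\times P)$-set is
zero.}
\end{equation}

Choose a representative $t$ of each double coset $PtP$. For $g,h\in P$, put
$\pi(gt)=g$ if $t$ normalizes $P$, and $\pi(gth)=gh$ if it does not. This
defines a map $\pi\colon G\to P$ which commutes with left multiplication by
$P$ and sends each coset $xP$ bijectively onto $P$. So the induced map $I\to
I_P$ vanishes on $I\nu$, where $\nu=\sum_{g\in P}g$. If $P$ is central in its
normalizer then $\pi$ also commutes with right multiplication by $P$.

\begin{lemma}\label{l3.4}
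Every subgroup of $G$ of prime power order is cyclic.
\end{lemma}

\begin{proof}
Otherwise $G$ has a subgroup $H$ which is $\ZZ_p\times\ZZ_p$ or (with $p=2$)
the quaternion group of order $8$. Fix a subgroup $P\subset H$ of order $p$.

We claim that $\Omega\neq0$ on $\pt\times K\times K$. If not, then
$v_{12}v_{23}$ lifts to $G_{13}$ by (C1). By (C3), its restriction to
$\pt\times K\times\pt$ is in the image of the endomorphism of
$H^2(K;I_{12}\otimes I_{23})$ given by right multiplication by $\nu$ on
$I_{23}$. So this restriction is killed by $\pi\colon I_{23}\to I_P$. But, by
(C2), its image under $\pi$ is a generator of the subgroup
$H^2(P;I_{12}\otimes I_P)\cong\ZZ_p$ of $H^2(K;I_{12}\otimes I_P)$. This
proves the claim.

By Lemma \ref{l3.1} and (\ref{free}), some element $(1,g,h)\neq1$ with $g,h\in
P$ fixes a point of $\Phi$. Put $A=(I\otimes I)^{(g,h)}$.

\smallskip
\noindent{\sf Case 1\,:} One of $g$, $h$ is trivial, say $h=1$. Then
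$A=I^g\otimes I$. By Lemma \ref{l3.2} $(b)$ and (C2), $H^1(P;I^g)$ maps onto
$H^1(P;I)\cong\ZZ_p$. But $I^g$ has the basis $x\nu-\nu$, indexed by the
cosets $xP\neq P$, and $P$ permutes this basis. So $H^1(P;I^g)=0$, a
contradiction.

\smallskip
\noindent{\sf Case 2\,:} Both $g$ and $h$ are non-trivial. Then the group
generated by $(g,h)$ acts freely on the connected graph $G*G$. Consider the
exact sequence of $H$-modules
$$
0\to I\otimes I\to C_1(G*G)\to C_0(G*G)\to\ZZ\to0.
$$
Let $L_i$ be the group of $(g,h)$-invariant $i$-chains. Orbit sums identify
$L_1\to L_0$ with the chain complex of the quotient graph. So we have an exact
subsequence
$$
0\to A\to L_1\to L_0\to p\ZZ\to0,
$$
in which each $L_i$ is a direct sum of modules $\ZZ[H/S]$ with $\#(S)\leq p$.
In either sequence, let $\Delta$ be the composite of the two connecting maps
in Tate cohomology. For the first sequence, $\Delta$ is an isomorphism.

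For some even $k>0$ there is a class $\eta\in H^k(H;\ZZ)$ which is not
divisible by $p$ and which vanishes on all subgroups of order $p$. For the
quaternion group, take a non-zero element of
$H^2(H;\ZZ)=\Hom(H,\QQ/\ZZ)\cong\ZZ_2\times\ZZ_2$. For $\ZZ_p\times\ZZ_p$,
take $\eta=x^py-xy^p$, where $x,y$ is a basis of $H^2(H;\ZZ)$. The reductions
of $x$ and $y$ modulo $p$ are algebraically independent, so this $\eta$ is not
divisible by $p$.

By Lemma \ref{l3.2} $(b)$, some $\xi\in H^2(H;A)$ maps to $\Delta(1)\in
H^2(H;I\otimes I)$. By Shapiro's lemma, $\eta$ annihilates $H^2(H;L_1)$, and
$H^{k+1}(H;L_0)=0$ since $k+1$ is odd. These two facts show that
$\eta\xi=\Delta(\eta')$ for some $\eta'\in H^k(H;p\ZZ)$. Passing to the first
sequence, we find that $\eta$ is the image of $\eta'$ in $H^k(H;\ZZ)$. So
$\eta$ is divisible by $p$, a contradiction.
\end{proof}

\begin{lemma}\label{l3.5}
In Setting {\rm (b)}, no subgroup $P$ of odd prime order $p$ is central in its
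normalizer.
\end{lemma}

\begin{proof}
Suppose $P$ is central in its normalizer, so that $\pi$ is equivariant on both
sides.

\smallskip
\noindent{\sf Claim 1\,:} If an element of $P^3$ with coordinates $1$, $g$,
$h$ in some order fixes a point of $\Phi$ then $g=h$.

Put $A=(I_P\otimes I_P)^{(g,h)}$. Applying $\pi\otimes\pi$ to Lemma \ref{l3.2}
$(b)$ and using (C2), we see that $H^2(P;A)$ maps onto $H^2(P;I_P\otimes
I_P)\cong\ZZ_p$. Now $A$ consists of the integer functions on $P\times P$
which have zero row and column sums and are constant on the cosets of
$C=\langle(g,h)\rangle$. Suppose $g\neq h$. If $g$ or $h$ is trivial then
$A=0$. Otherwise every row and every column meets each coset of $C$ once, and
the diagonal subgroup permutes these cosets simply transitively. Then $A\cong
I_P$, and $H^2(P;A)\cong H^1(P;\ZZ)=0$. Both cases are impossible, which
proves the claim.

\smallskip
\noindent{\sf Claim 2\,:} $P^3$ acts on $\Phi$ with stabilizers of order at
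most $p$.

A subgroup of order at least $p^2$ meets each of the three coordinate planes
non-trivially. Let $g$ generate $P$. By Claim 1, a stabilizer of order at
least $p^2$ would contain $(1,g,g)$, $(g,1,g)$ and $(g,g,1)$, and hence
$(1,1,g^2)$. As $p$ is odd, this contradicts Claim 1.

\smallskip
We now work on $K^3$. Use $\pi$ to map $I_{12}$ to $U=I_P/pI_P$, and to map
each of $I_{13}$ and $I_{23}$ to the trivial module $I_P/I_P^2\cong\FF_p$. Up
to sign, this takes $\Omega$ to
$$
\Theta=v(u_1-u_3)(u_2-u_3)\in H^3(K^3;U).
$$
Here $v$ is the image of $v_{12}$, and $u_i$ is the pull-back of a fixed
generator of $H^1(K;\FF_p)$ from the $i$-th factor. Since $u_3^2=0$, the
restriction of $\Theta$ to $\pt\times K\times K$ is $\pm(vu_2)\times u_3$. By
(C2), $vu_2$ is non-zero in $H^2(P;U)\subseteq H^2(K;U)$. So this restriction
is non-zero by the K\"unneth formula.

On the other hand, write $\Phi=\Phi'\sqcup\Phi''$, where $\Phi'$ consists of
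the points whose stabilizer in $P^3$ lies in $1\times P\times P$. By Lemma
\ref{l3.1}, $\Theta=\Theta'+\Theta''$, where $\Theta'$ lifts to $\Phi'$ and
$\Theta''$ lifts to $\Phi''$. By Claim 2, the group $1\times P\times P$ acts
freely on $\Phi''$. So $\Theta''$ vanishes on $\pt\times K\times K$ by
(\ref{free}). The set $\Phi'$ maps equivariantly to $P^3/(1\times P\times P)$,
so $\Theta'$ lifts to the latter set. By (C3), the restriction of $\Theta'$
lies in $\nu H^3(K\times K;U)$, where $\nu$ acts through the first factor of
$P^3$. Since $\nu I_P=0$, this restriction is zero as well. Thus $\Theta$
vanishes on $\pt\times K\times K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Part $(a)$ follows from Proposition \ref{groups} $(b)$ and Lemmas \ref{l3.3}
and \ref{l3.4}. If $n\leq4d-2$ then any facet satisfies the hypothesis of
$(a)$ with $m=d+1$, and Lemma \ref{l3.5} gives the rest of $(b)$.
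\end{proof}

\section{Homology spheres.}

\begin{lemma}\label{l4.1}
Let $G\neq1$ be a finitely presented virtually free group whose subgroups of
prime power order are cyclic. Suppose $\Hom(G,\ZZ)=0$. Then there are a prime
$p$, a subgroup $P$ of order $p$, and a homomorphism from $G$ onto a finite
cyclic $p$-group which is injective on $P$. In particular, $P$ is central in
its normalizer.
\end{lemma}

\begin{proof}
The group $G$ is the fundamental group of a finite graph of finite groups. The
graph is a tree since $\Hom(G,\ZZ)=0$. Let $p$ be the smallest prime dividing
the order of some vertex group. By Burnside's transfer theorem, each vertex
group and each edge group $H$ has a normal $p$-complement. Let $\overline H$
be the quotient by this complement, a cyclic $p$-group. The inclusions of edge
groups in vertex groups induce injections of these quotients.

An injective homomorphism from a subgroup of a cyclic $p$-group to $\QQ/\ZZ$
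extends to an injective homomorphism on the whole group. So, moving outwards
from a root of the tree, we can choose compatible embeddings $\overline
H\to\QQ/\ZZ$. They define a homomorphism $G\to\QQ/\ZZ$ whose image is a finite
cyclic $p$-group. Any subgroup of order $p$ in a vertex group serves as $P$.
The last assertion holds because conjugate elements have the same image in an
abelian group.
\end{proof}

\begin{lemma}\label{l4.2}
Let $X$ be a complex on at most seven vertices, and let $k\geq1$. If
$H_j(X;\ZZ_2)=0$ for all $j>k$ then $X$ collapses to a complex of dimension at
most $k$.
\end{lemma}

\begin{proof}
Suppose $j=\dim(X)>k$. The boundaries of the $j$-faces of $X$ are linearly
independent over $\ZZ_2$. Extend these faces to a maximal family of
$(j+1)$-subsets of $V(X)$ with this property, and add all smaller subsets. The
resulting complex is $\ZZ_2$-acyclic, and hence collapsible by Proposition
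\ref{seven}. List the $j$-faces of $X$ in the order in which such a collapse
removes them. Each of them has a $(j-1)$-face lying in no later member of the
list. So $X$ collapses to a complex of dimension less than $j$, and we may
repeat the argument.
\end{proof}

The fundamental groups of $7$-vertex complexes are classified in \cite{gmmp}.
We need only the following fact, for which we adapt the counting argument of
\cite[Lemma 3.2]{bd}.

\begin{lemma}\label{l4.3}
The integral homology of a complex $X$ on at most seven vertices has no odd
torsion.
\end{lemma}

\begin{proof}
By (\ref{alex}) with $m=7$, the group $H_j(X)$ is torsion-free for $j\geq3$,
and $H_2(X)$ has the same torsion as $H_1(X^\vee)$. So it suffices to treat
$H_1$.

Suppose $H_1(X)$ has $p$-torsion for an odd prime $p$. Then there is a set of
triangles whose boundaries are independent over $\QQ$ but dependent over
$\FF_p$. Take a minimal such set. Let $Y$ be the complex it generates, with
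$f$-vector $(f_0,f_1,f_2)$. Then $Y$ is connected and carries an $\FF_p$-cycle
involving all its triangles. So every edge of $Y$ has degree at least $2$.
Independence over $\QQ$ gives $f_2\leq f_1-f_0+1$. Hence
$$
\sum_e(\deg_Y(e)-2)=3f_2-2f_1\leq f_1-3f_0+3\leq\binom{f_0}{2}-3f_0+3\leq3.
$$
Lift the cycle to an integral chain $z$ with coefficients in $(-p/2,p/2)$.
Then $\partial z$ is a non-zero $1$-cycle supported on the edges of degree at
least $3$. So equality holds throughout. Thus $f_0=7$, $f_2=15$, and $\partial
z$ is supported on three edges $ab$, $bc$, $ac$ of degree $3$.

If $abc\notin Y$ then the link of each of these edges contains three of the
other four vertices. So the three links have a common vertex. Whether or not
$abc\in Y$, it follows that $\partial z$ bounds a chain of $Y$ involving at
most three triangles. By independence this chain is $z$, which contradicts
$f_2=15$.
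\end{proof}

\begin{lemma}\label{l4.4}
A combinatorial triangulation $M$ of a $\ZZ_2$-homology $4$-sphere on at most
$14$ vertices is a combinatorial sphere.
\end{lemma}

\begin{proof}
After starring new vertices in facets, we may assume that $n=14$. In
Proposition \ref{betti} we have $b_0(7)=216$ and $b_1(7)=1800$. Therefore
$$
\sum_{\#(A)=7}\bigl(2\beta_0(A)+\beta_1(A)+\beta_2(A)+2\beta_3(A)\bigr)
\leq4464<2\binom{14}{7}.
$$
So some $7$-set $A$ has $\beta_0(A)=\beta_3(A)=0$ and
$\beta_1(A)+\beta_2(A)\leq1$. Let $B$ be its complement, so that
$\beta_j(B)=\beta_{3-j}(A)$. Write $|M|=N_A\cup N_B$, where $N_A$ and $N_B$
are regular neighbourhoods of $|M[A]|$ and $|M[B]|$ meeting in their common
boundary.

If $\beta_1(A)=\beta_2(A)=0$ then $M[A]$ and $M[B]$ are collapsible by
Proposition \ref{seven}. So $N_A$ and $N_B$ are pl balls, and $|M|$ is a pl
sphere.

Otherwise, after interchanging $A$ and $B$ if necessary, we have
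$\beta_1(A)=\beta_2(B)=1$, and the other reduced Betti numbers vanish. By
Lemma \ref{l4.2}, $M[A]$ collapses to a connected graph with exactly one
cycle. Since $M$ is orientable, $N_A\cong S^1\times B^3$. By the same lemma,
$M[B]$ collapses to a $2$-dimensional complex. Delete from it one triangle of
its non-zero $2$-cycle over $\ZZ_2$. What remains is $\ZZ_2$-acyclic, and
hence collapsible. Adding a triangle to a subcomplex adds a $2$-handle to its
regular neighbourhood (see \cite[Chapter 6]{rs}). So $N_B$ is a $4$-ball with
one $2$-handle attached. Its boundary is $S^1\times S^2$, so $N_B\cong
B^2\times S^2$ by Proposition \ref{pl} $(b)$. By Proposition \ref{pl} $(c)$,
the pl type of $N_A\cup N_B$ does not depend on the gluing map. Hence
$|M|\cong\partial(B^2\times B^3)$ is a pl sphere.
\end{proof}

\begin{lemma}\label{l4.5}
Let $M$ be a simply connected combinatorial triangulation of a
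$\ZZ_2$-homology $d$-sphere, $d\geq5$, on at most $N(d)$ vertices. Then $|M|$
is an integral homology sphere.
\end{lemma}

\begin{proof}
Suppose not. As before, we may assume that $n=N(d)$.

\smallskip
\noindent{\sf Case 1\,:} $d=5$, $n=14$. By duality, $H_3(M;\ZZ)=0$ and
$H_2(M;\ZZ)\neq0$. Let $p$ be a prime dividing the order of $H_2(M;\ZZ)$. The
linking form on this group is non-singular and skew-symmetric. Since $p$ is
odd, the $p$-primary part cannot be cyclic. So $\dim H^2(M;\FF_p)\geq2$.

Let $A$, $B$ be complementary $7$-sets. By Lemma \ref{l4.3}, every class in
$H_3(M[B];\FF_p)$ is the reduction of an integral class, and so maps to zero
in $H_3(M;\FF_p)$. By duality, $H^2(M;\FF_p)\to H^2(M[A];\FF_p)$ is injective.
By Lemma \ref{l4.3} again, $H_2(M[A];\ZZ)$ has rank at least $2$. So
$\beta_2(A)\geq2$ for all $3432$ choices of $A$. But Proposition \ref{betti}
bounds the sum of these numbers by $2b_2(7)=4800$, a contradiction.

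\smallskip
\noindent{\sf Case 2\,:} $d=6$, $n=15$. By duality, $H_4(M;\ZZ)=0$ and
$H_2(M;\ZZ)\cong H_3(M;\ZZ)\neq0$. Let $p$ be a prime dividing the order of
these groups. Proposition \ref{betti} gives
\begin{equation}\label{six}
\sum_{\#(A)=7}\beta_2(A)\leq b_2(7)=2400,\qquad
\sum_{\#(A)=7}\beta_3(A)\leq b_2(8)=1575.
\end{equation}
So at least $\binom{15}{7}-2400=4035$ of the $7$-sets $A$ have $\beta_2(A)=0$.

Let $B$ be the complement of such a set $A$. By Lemma \ref{l4.3},
$H^2(M[A];\FF_p)=0$. By duality, $H_4(M[B];\FF_p)$ maps onto
$H_4(M;\FF_p)\neq0$. Since $H_4(M;\ZZ)=0$, the group $H_3(M[B];\ZZ)$ must
contain an element of order $p$. For $w\in B$, consider the exact sequence
$$
H_3(M[B\setminus\{w\}];\ZZ)\to H_3(M[B];\ZZ)\to H_2({\rm Lk}_{M[B]}(w);\ZZ).
$$
The outer groups have no $p$-torsion by Lemma \ref{l4.3}. So the element of
order $p$ comes from an element of infinite order in the first group. Hence
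$\beta_3(B\setminus\{w\})\geq1$ for all eight vertices $w\in B$. Each $7$-set
lies in exactly eight $8$-sets. So at least $4035$ of the $7$-sets have
$\beta_3\geq1$, contradicting (\ref{six}).

\smallskip
\noindent{\sf Case 3\,:} $d\geq7$. By duality, $H_j(M;\ZZ)$ has non-zero
torsion for some $j$ with $\lfloor d/2\rfloor\leq j\leq d-3$. Let $L$ be the
subcomplex induced on the complement of a facet. By Proposition \ref{conn},
$H_j(L;\ZZ)\cong H_j(M;\ZZ)$. But $L$ has $\lfloor d/2\rfloor+4\leq j+4$
vertices. So, by (\ref{alex}), this group is a reduced cohomology group of
degree at most $1$. Such a group is torsion-free, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $G=\pi_1(M)$. Then $\Hom(G,\ZZ_2)=0$, and hence $\Hom(G,\ZZ)=0$. Suppose
$G\neq1$. By Theorem \ref{t1}, Lemma \ref{l4.1} applies to $G$. The prime $p$
in that lemma is odd, since $\Hom(G,\ZZ_2)=0$. So the subgroup $P$ contradicts
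Theorem \ref{t1} $(b)$. Thus $M$ is simply connected. The second assertion
follows from Proposition \ref{pl} $(a)$ for $d\geq5$, and from Lemma
\ref{l4.4} for $d=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $d=4$ this is Lemma \ref{l4.4}. Let $d\geq5$. Since $N(d)\leq4d-2$, the
manifold is simply connected by Theorem \ref{t2}. Now apply Lemma \ref{l4.5}
and Proposition \ref{pl} $(a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t4}]
The group $\pi_1(M)$ has no non-trivial abelian quotient. So, under condition
$(a)$, it is trivial by Theorem \ref{t1} $(a)$ and Lemma \ref{l4.1}. Then
Proposition \ref{pl} $(a)$ applies. Under condition $(b)$, the $d+2$ vertices
involved in the move induce the join of a simplex with the boundary of a
simplex, as in the proof of \cite[Corollary 4]{bd}. This is a combinatorial
$d$-ball, and $4d-1=(d+2)+3d-3$. So $(a)$ holds.
\end{proof}

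\end{document}
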